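# A short proof of the Holla–Nitsure presentation of $H^*(BGO(2n);\mathbb F_2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holla and Nitsure determined the mod 2 cohomology ring of the classifying space of the group of orthogonal similitudes $GO(2n,\mathbb C)$ by generators and relations. We give a short proof of their theorem, for every $n\ge1$ and with the same generators and relations. Their five families of relations are instances of three identities that hold for the Gysin map of every circle bundle. With this observation, one induction on degree proves both that the generators generate and that there are no further relations.

## 1. The theorem

All cohomology has coefficients in $k=\mathbb F_2$. Fix $n\ge 1$ and let

$$G=GO(2n,\mathbb C)=\{g\in GL(2n,\mathbb C):\ {}^tg\,g=\sigma(g)\cdot 1\ \text{ for some }\sigma(g)\in\mathbb C^*\}.$$

The character $\sigma$ is surjective, with kernel $O(2n)=O(2n,\mathbb C)$. We take $BK=EG/K$ for closed subgroups $K\subset G$, so that

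$$\pi:BO(2n)\to BG$$

is a principal $\mathbb C^*$-bundle. Put

$$H=H^*(BG),\qquad C=H^*(BO(2n))=k[w_1,\dots,w_{2n}],$$

and let $d:C\to H$ be the Gysin boundary map of $\pi$, which has degree $-1$. For $1\le i\le n$ and $T\subset\{1,\dots,n\}$ write

$$u_i=w_{2i-1},\qquad v_i=w_{2i},\qquad v_T=\prod_{i\in T}v_i .$$

Let $R$ be the polynomial ring over $k$ on symbols $\lambda$, $a_i$, $b_i$ (for $1\le i\le n$) and $d_T$ (for $|T|\ge2$). We also write

$$d_\emptyset=0,\qquad d_{\{i\}}=a_i,\qquad b_T=\prod_{i\in T}b_i .$$

Grade $R$ by $\deg\lambda=2$, $\deg b_i=4i$, and $\deg d_T=\deg v_T-1$ for $T\neq\emptyset$. Define a homomorphism of graded rings $\varphi:R\to H$ as follows.

- $\varphi(\lambda)$ is the mod 2 Euler class of $\pi$, which we also call $\lambda$.
- $\varphi(b_i)$ is the mod 2 Chern class $c_{2i}$ of the defining representation of $G$.
- $\varphi(d_T)=d(v_T)$. In particular, $\varphi(a_i)=d(w_{2i})$.

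**Theorem** (Holla–Nitsure [HN1, Theorem 4.3.5]). *The map $\varphi$ induces an isomorphism $R/I\cong H^*(BGO(2n);\mathbb F_2)$, where $I$ is the ideal generated by the following elements:*

1. $\lambda a_i$, *for* $1\le i\le n$;
2. $\lambda d_T$, *for* $|T|\ge2$;
3. $\sum_{p\in T}a_p\,d_{T-\{p\}}$, *for* $|T|\ge3$;
4. $d_{\{i,j\}}^2+a_i^2b_j+a_j^2b_i$, *for* $i\ne j$;
5. $d_Td_U+\sum_{p\in T}a_p\,b_{(T\cap U)-\{p\}}\,d_{(T-\{p\})\Delta U}$, *for* $|T|,|U|\ge2$, *except when $T=U$ has two elements.*

Here $\Delta$ is symmetric difference. Our $a_i$ and $b_i$ are called $a_{2i-1}$ and $b_{4i}$ in [HN1]. The conventions for $d_\emptyset$ and $d_{\{i\}}$, which are needed to read (5), are implicit there.

## 2. Previous work and what is new

The theorem was proved in [HN1] and is quoted in [HN2, Theorem 3.1]. Bhaumik [Bh1] extended it to étale cohomology by constructing the necessary Gysin sequence and then carrying over the proof of [HN1] unchanged. I know of no other earlier proof.

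The contribution of this note is a simpler proof. Like [HN1], it uses the Gysin sequence and the operator $s=\pi^*d$. The new point is to read the relations (1)–(5) as the identities

$$\lambda\cdot dy=0,\qquad d(sy)=0,\qquad dy\cdot dz=d(sy\cdot z),$$

which hold for every principal $\mathbb C^*$-bundle. This lets us lift $d$ to $R/I$ and compare $R/I$ with $H$ directly. A second simplification is to compute $s$ on the diagonal subgroup. The effect on the original proof is as follows.

| Step in [HN1] | Here |
|---|---|
| Construct a derivation from a $\mathbb C^*$-action, identify it with $\pi^*d$, and evaluate it using Stiefel–Whitney classes of rescaled quadratic forms (§§3.1–4.2) | One restriction to diagonal matrices (Lemma 1) |
| Find generators of $\ker s$ from the Koszul complex of a regular sequence (§2, part I) | A two-variable calculation and the Künneth formula (Lemma 2) |
| Prove a presentation of the ring $\ker s$ (§2, part II) | Not needed |
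| Prove that $\lambda,b_1,\dots,b_n$ are algebraically independent in $H$ (Lemma 4.3.3) | Not needed |
| Prove generation, check the relations through $\pi^*$, and compare two short exact sequences (rest of §4.3) | The three identities above and one induction |

The two results marked "not needed" follow from the theorem (§6).

Several ingredients have precedents.

- The content of Lemmas 1 and 2, and the surjectivity half of the final induction, are in [HN1].
- In [HN2], the projection formula is used to compute $d$ in odd rank and, with the theorem already in hand, in even rank.
- Lemma 1 parallels Gu's computation of a differential for $BPU_n$ as a divergence operator on a torus [Gu, Proposition 3.3].
- The relations resemble those in Brown's presentation of $H^*(BO(m);\mathbb Z)$ [Br], with $\lambda$ in place of $2$ and $d$ in place of the Bockstein.
- Comparisons of a presented ring with an exact sequence of Gysin type occur in [BO] for free loop spaces and in [Bh2] for the Chow ring of $BGO(2n)$.

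No result of these papers is used below.

## 3. Standard facts

We use the Künneth formula over a field and the following two textbook facts.

**The Gysin sequence** ([MS, §12], [Wh, §VII.5]). A principal $\mathbb C^*$-bundle $\pi:X\to Y$ with mod 2 Euler class $\lambda$ has an exact sequence

$$\cdots\to H^{m-2}(Y)\xrightarrow{\ \lambda\ }H^m(Y)\xrightarrow{\ \pi^*\ }H^m(X)\xrightarrow{\ d\ }H^{m-1}(Y)\xrightarrow{\ \lambda\ }H^{m+1}(Y)\to\cdots .$$

It is natural for maps of principal bundles and satisfies the *projection formula*

$$d(\pi^*h\cdot z)=h\cdot dz\qquad(h\in H^*(Y),\ z\in H^*(X)).$$

Indeed, $d$ is the connecting map of a pair followed by the inverse of the Thom isomorphism, and both are $H^*(Y)$-linear.

**The cohomology of $BO(2n)$** ([MS, §7 and Problem 14-B]; the real and complex orthogonal groups have homotopy equivalent classifying spaces). Let $D_0=\{\pm1\}^{2n}$ be the diagonal subgroup of $O(2n)$. Then $H^*(BD_0)=k[x_1,\dots,x_{2n}]$, where $x_j$ is the first Stiefel–Whitney class of the $j$-th coordinate character. Restriction embeds $C$ in this ring and sends $w_j$ to the elementary symmetric polynomial $e_j$.

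The complexification of a real vector bundle has $c_j=w_j^2$ mod 2. In particular, $\pi^*\varphi(b_i)=v_i^2$.

## 4. The operator $s$

Put $s=\pi^*d:C\to C$. Since $d\pi^*=0$, we have $s\pi^*=0$ and $s^2=0$.

**Lemma 1.** *The operator $s$ is a derivation, with $sv_i=u_i$ and $su_i=0$.*

*Proof.* Let $D$ be the group of diagonal matrices $\operatorname{diag}(g_1,\dots,g_{2n})$ in $G$. The characters $g_1,\ g_2/g_1,\ \dots,\ g_{2n}/g_1$ identify $D$ with $\mathbb C^*\times\{\pm1\}^{2n-1}$. The restriction of $\sigma$ to $D$ is surjective with kernel $D_0$, so $\pi_D:BD_0\to BD$ is the pullback of $\pi$. By naturality, $s$ is the restriction to $C$ of the corresponding operator $s_D=\pi_D^*d_D$ on $k[x_1,\dots,x_{2n}]$. We claim that

$$s_D=\nabla,\qquad\text{where }\ \nabla=\sum_{j=1}^{2n}\frac{\partial}{\partial x_j}.$$

By the product decomposition of $D$, the image of $\pi_D^*$ is the subring

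$$S=k[x_1^2,\ x_1+x_2,\ \dots,\ x_1+x_{2n}],$$

and $k[x_1,\dots,x_{2n}]=S+Sx_1$. The operator $s_D$ is $S$-linear by the projection formula. The derivation $\nabla$ is $S$-linear because it kills the generators of $S$. Both operators kill $1$, so it remains to compare them on $x_1$.

Since $\nabla x_1=1$, we have $x_1\notin S=\ker d_D$. Hence $d_Dx_1$ is the nonzero element of $H^0(BD)=k$, and $s_Dx_1=1$. This proves the claim.

Finally, $\nabla e_j=(2n-j+1)e_{j-1}$, which is $e_{j-1}$ for even $j$ and $0$ for odd $j$. ∎

For a polynomial $f$ over $k$ in $n$ variables, write $f(v^2)=f(v_1^2,\dots,v_n^2)$ and $f(b)=f(b_1,\dots,b_n)$.

**Lemma 2.** $\ \ker s=k[v_1^2,\dots,v_n^2]\oplus sC$.

*Proof.* By Lemma 1, the complex $(C,s)$ is the tensor product over $k$ of the $n$ complexes $(k[u_i,v_i],s)$. In the $i$-th factor,

$$s(u_i^{\,p}v_i^{2r})=0,\qquad s(u_i^{\,p}v_i^{2r+1})=u_i^{\,p+1}v_i^{2r}\qquad(p,r\ge0).$$

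So the powers of $v_i^2$ represent a basis of the homology of this factor. By the Künneth formula, the monomials in $v_1^2,\dots,v_n^2$ represent a basis of $\ker s/sC$. ∎

## 5. Proof of the theorem

### Step 1. Lift the Gysin map

Let $A=k[a_1,\dots,a_n,b_1,\dots,b_n]\subset R$. It acts on $H$ through $\varphi$ and on $C$ through $\pi^*\varphi$. By the projection formula, $d$ and $s$ are $A$-linear.

On $C$, the element $a_i$ acts as multiplication by $sv_i=u_i$, and $b_i$ acts as multiplication by $v_i^2$. Thus $C$ is a free $A$-module with basis the $v_T$, for $T\subset\{1,\dots,n\}$. Define an $A$-linear map

$$\delta:C\to R,\qquad \delta(v_T)=d_T .$$

It has degree $-1$, and it satisfies $\delta(1)=0$ and $\varphi\delta=d$.

### Step 2. Recognize the relations

In the $A$-module $C$ we have

$$sv_T=\sum_{p\in T}a_p\,v_{T-\{p\}},\qquad v_Wv_U=b_{W\cap U}\,v_{W\Delta U}.$$

So the listed generators of $I$ are exactly the elements in the middle column below.

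| Relations | Element of $R$ | Image under $\varphi$ |
|---|---|---|
| (1), (2) | $\lambda\,\delta(v_T)$, for $T\ne\emptyset$ | $\lambda\cdot dv_T$ |
| (3) | $\delta(sv_T)$, for $\lvert T\rvert\ge3$ | $d\pi^*(dv_T)$ |
| (4), (5) | $\delta(v_T)\,\delta(v_U)+\delta(sv_T\cdot v_U)$, for $\lvert T\rvert,\lvert U\rvert\ge2$ | $dv_T\cdot dv_U+d\big(\pi^*(dv_T)\cdot v_U\big)$ |

Relation (4) is the case $T=U=\{i,j\}$ of the last row.

The first two images vanish by exactness of the Gysin sequence. The third vanishes by the projection formula. Hence $\varphi$ factors through the graded ring $Q=R/I$. From now on we regard $\varphi$ as a map $Q\to H$ and $\delta$ as a map $C\to Q$.

The three rows give three properties of $Q$.

**(a)** *$\lambda\,\delta y=0$ for all $y\in C$.*

This follows from the first row by $A$-linearity.

**(b)** *If $sy=0$, then $\delta y=0$.*

The second row gives $\delta(sv_T)=0$ for $|T|\ge3$. The same holds for smaller $T$, since $s(1)=0$, $\delta(sv_i)=a_i\delta(1)=0$, and $\delta(sv_{\{i,j\}})=a_ia_j+a_ja_i=0$. So $\delta$ kills $sC$. It also kills each $f(v^2)$, since $\delta(f(v^2))=f(b)\delta(1)=0$. Now apply Lemma 2.

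**(c)** *Every element of $Q$ has the form $f(b)+\delta y+\lambda q'$, with $y\in C$ and $q'\in Q$.*

The $A$-module $\delta C$ is spanned by the $a_i$ and the $d_T$. It is closed under multiplication, by the third row and because $a_i\in A$. Consider a monomial in the generators of $Q$. If it involves $\lambda$, it lies in $\lambda Q$. Otherwise it lies in $\delta C$ or is a monomial in the $b_i$ alone.

### Step 3. Induct on the degree

We show that $\varphi:Q^m\to H^m$ is bijective. Both sides vanish for $m<0$, so we may assume bijectivity in degree $m-2$. All the maps involved are homogeneous, and we choose all elements homogeneous of the appropriate degrees. Since $\varphi\delta=d$ and $\pi^*\lambda=0$, we have

$$\pi^*\varphi\big(f(b)+\delta y+\lambda q'\big)=f(v^2)+sy. \tag{$*$}$$

*Surjectivity.* Let $h\in H^m$. Since $s\pi^*h=0$, Lemma 2 gives $\pi^*h=f(v^2)+sy$ for some $f$ and $y$. By $(*)$ and exactness,

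$$h-\varphi\big(f(b)+\delta y\big)\in\lambda H^{m-2}.$$

By induction, $\lambda H^{m-2}=\varphi(\lambda Q^{m-2})$. So $h$ is in the image of $\varphi$.

*Injectivity.* Let $q\in Q^m$ with $\varphi(q)=0$. By (c), write $q=f(b)+\delta y+\lambda q'$. By $(*)$ we have $f(v^2)+sy=0$. The sum in Lemma 2 is direct, so $f=0$ and $sy=0$. By (b), $\delta y=0$. Thus $q=\lambda q'$.

Now $\lambda\,\varphi(q')=0$. By exactness, $\varphi(q')=dz=\varphi(\delta z)$ for some $z\in C^{m-1}$. By induction, $q'=\delta z$. Hence $q=\lambda\,\delta z=0$ by (a).

This proves the theorem. ∎

## 6. Two consequences

The two intermediate results of [HN1] that the proof avoids now follow at once.

**The classes $\lambda,b_1,\dots,b_n$ are algebraically independent in $H$.** Setting every $a_i$ and $d_T$ equal to zero kills the relations (1)–(5). So the polynomial ring $k[\lambda,b_1,\dots,b_n]$ is a retract of $R/I\cong H$.

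**The ring $\ker s$ is presented by the generators $a_i,b_i,d_T$ and the relations (3)–(5).** The image of $\pi^*$ lies in $\ker s$, and it equals $\ker s$ by Lemma 2 and $(*)$. The kernel of $\pi^*$ is $\lambda H$. Hence $\ker s\cong R/(I+\lambda R)$.
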